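\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Optimal pore conditions for $A_p$ distance weights]{Optimal pore conditions for Muckenhoupt $A_p$ distance weights in Euclidean and metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the subsets $E$ of a doubling metric measure space for which a non-zero power of $\dist(\cdot,E)$ is an $A_p$ weight, $1<p<\infty$. The condition compares the smallest and the largest pores that account for a fraction $s$ of a ball. We show that it characterizes these sets when $s<\frac12$ and $s\le(1+J)^{-1}$, where $J$ bounds the ratio between the measures of a closed ball and of the corresponding open ball, and that this range is optimal for every $J$. In $\R^n$ we prove that it is enough to test cubes centered on $E$, precisely when $s<\frac12$. Both results are obtained in their optimal form for two unequal fractions. We also determine the admissible powers, and give an explicit interval of them in terms of the constant in the pore condition.
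\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Weights of the form $d_E^\theta$, where $d_E(x)=\dist(x,E)$, occur in the study of Hardy--Sobolev inequalities and of differential equations on rough domains \cite{LOPEZ,DYDA}. In such applications one needs to know whether the weight lies in a Muckenhoupt class, and one would like to read the answer from the geometry of $E$. Following \cite{GV}, we call $E$ an \emph{$A_p$ set} if for every $1<p<\infty$ there is $\theta\ne0$ with $d_E^\theta\in A_p$. This property depends only on $\overline E$ and forces $\overline E$ to be a null set. Accordingly, \emph{throughout the paper $E$ is closed, non-empty and of measure zero}.

For $p=1$ the relevant notion is weak porosity, as shown by Vasin on the circle \cite{VASIN} and by Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas in $\R^n$ \cite{ANDERSON}. That theory was carried over to doubling metric measure spaces by Mudarra \cite{MUDARRA} and to spaces of homogeneous type by Aimar, G\'omez and G\'omez Vargas \cite{AGG}.

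For $p>1$ the problem was solved in $\R^n$ by G\'omez Vargas \cite{GV} and, independently, by Pasquariello and Uriarte-Tuero \cite{PU}. Call \emph{dyadic pores} of a cube $Q$ meeting $E$ the maximal dyadic subcubes of $Q$ disjoint from $E$. For $u,v\in(0,1)$, let $\mathcal S_Q(u)$ be the least $\lambda$ such that the pores of side at most $\lambda$ fill at least a fraction $u$ of $Q$. Let $\mathcal L_Q(v)$ be the greatest $\lambda$ such that the pores of side at least $\lambda$ fill at least a fraction $v$. By \cite[Theorem 1.1]{GV}, $E$ is an $A_p$ set if and only if there is $C_0$ such that
\begin{equation}\label{eq:dyadic}
\mathcal L_Q(v)\le C_0\,\mathcal S_Q(u)
\end{equation}
for all cubes meeting $E$, with $u=v<(1+2^n)^{-1}$. In \cite{PU}, where the property is named median porosity, every pair with $u+v<1$ is allowed and the range of exponents $\theta$ is found. Later work treats quasiconformal invariance \cite{KV} and one-sided weights on the line \cite{GU}. To our knowledge, all existing characterizations of $A_p$ sets concern Lebesgue measure on $\R^n$.

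In this work we solve the problem in doubling metric measure spaces, find exactly which fractions can be used there, and weaken the hypothesis in the Euclidean case. Let $(X,d)$ be a complete metric space with a doubling measure $\mu$. Since $\{d_E\ge\lambda\}$ is the set of centers of the $E$-free balls of radius $\lambda$, natural counterparts of $\mathcal S_Q$ and $\mathcal L_Q$ for a ball $B$ are
\begin{align*}
S_B(u)&=\min\{\lambda:\mu(B\cap\{d_E\le\lambda\})\ge u\mu(B)\},\\
L_B(v)&=\max\{\lambda:\mu(B\cap\{d_E\ge\lambda\})\ge v\mu(B)\}.
\end{align*}
The admissible fractions are governed by the \emph{jump constant}
\[
J=\sup_{x\in X,\ r>0}\frac{\mu(\{y:d(x,y)\le r\})}{\mu(\{y:d(x,y)<r\})}\in[1,\infty).
\]

\begin{theorem}\label{thm:metric}
Let $u,v\in(0,1)$ satisfy
\begin{equation}\label{eq:adm}
u+v<1,\qquad Ju+v\le1,\qquad u+Jv\le1.
\end{equation}
For $E\subset X$, the following are equivalent.
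\begin{itemize}
\item[(I)] There is $C_0$ such that $L_B(v)\le C_0S_B(u)$ for every ball $B$ with $2B\cap E\neq\emptyset$.
\item[(II)] $E$ is an $A_p$ set.
\end{itemize}
The range \eqref{eq:adm} is optimal. If $J\ge1$ and $u,v\in(0,1)$ violate it, then in some complete Ahlfors $1$-regular space with jump constant at most $J$ there is a set satisfying \textup{(I)} but not \textup{(II)}.
\end{theorem}

For $u=v=s$, condition \eqref{eq:adm} says that $s<\frac12$ and $s\le(1+J)^{-1}$. The ultrametric space whose balls correspond to the dyadic subcubes of a cube has $J=2^n$, which accounts for the constant $(1+2^n)^{-1}$ in \cite{GV}. At the other extreme, $J=1$ whenever spheres have measure zero. The whole range of \cite{PU} therefore holds in every such space, with no connectedness or quantitative annular decay. A version stated with dyadic pores is given in Corollary \ref{cor:dyadic}.

Our second result strengthens the Euclidean theorem itself. It uses only cubes whose center is a point of $E$, and a new threshold appears, which affects the large pores alone.

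\begin{theorem}\label{thm:centered}
Let $u,v\in(0,1)$ satisfy $u+v<1$ and $v<\frac12$. For $E\subset\R^n$, the following are equivalent.
\begin{itemize}
\item[(I)] There is $C_0$ such that \eqref{eq:dyadic} holds for every cube $Q$ centered at a point of $E$.
\item[(II)] $E$ is an $A_p$ set.
\end{itemize}
If $v\ge\frac12$, then \textup{(I)} does not imply \textup{(II)}, whatever $u\in(0,1)$ and $n\geq1$ are. In particular, for $u=v=s$ the equivalence holds if and only if $s<\frac12$.
\end{theorem}

For very small fractions, one can pass from arbitrary cubes to centered ones by enlarging them. This divides the fractions by $2^n$, so it does not lead from \cite{GV,PU} to Theorem \ref{thm:centered}. Our proof studies instead the point where a large ball touches a suitable subset of $E$.

The last result is quantitative. Let $D$ be the doubling constant and put
\[
\Gamma(u,v)=\sup_B\frac{L_B(v)}{S_B(u)},
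\]
where $B$ ranges over all balls of $X$. We agree that $c/0=\infty$ for $c>0$.

\begin{theorem}\label{thm:range}
Let $E\subset X$ be an $A_p$ set. The limits
\[
\alpha=\lim_{u\to0^+}\frac{\log(1/u)}{\log\Gamma(u,\frac12)},\qquad
\beta=\lim_{v\to0^+}\frac{\log(1/v)}{\log\Gamma(\frac12,v)}
\]
exist in $(0,\infty]$, and for $1<p<\infty$ we have $d_E^\theta\in A_p$ if and only if
\begin{equation}\label{eq:range}
-\min\{\alpha,(p-1)\beta\}<\theta<\min\{\beta,(p-1)\alpha\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:explicit}
\alpha\ge\frac{\log\big(1+\frac{1-v-Ju}{D^3u}\big)}{\log\Gamma(u,v)}\ \text{ if }Ju+v<1,\qquad
\beta\ge\frac{\log\big(1+\frac{1-u-Jv}{D^3v}\big)}{\log\Gamma(u,v)}\ \text{ if }u+Jv<1.
\end{equation}
\end{theorem}

Ranges of exponents were obtained in connection with weak porosity in \cite{ANDERSON,MUDARRA}, and for arbitrary subsets of $\R^n$ in \cite{PU}, by means of a family of Muckenhoupt exponents indexed by $p$. What Theorem \ref{thm:range} adds is the general setting and the bounds \eqref{eq:explicit}. These turn a single instance of the pore condition into an explicit interval of exponents, and they become exact in the limit.

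Section \ref{sec2} collects the background. Section \ref{sec3} proves the necessity of the pore conditions and relates the two ways of measuring pores. The equivalence in Theorem \ref{thm:metric} is proved in Section \ref{sec4}, and Theorem \ref{thm:centered} in Section \ref{sec5}. Section \ref{sec6} contains the examples showing that \eqref{eq:adm} is optimal and the proof of Theorem \ref{thm:range}.

\section{Preliminary results on weights and doubling measures}\label{sec2}

Balls $B=B(x,r)$ are open and come with a center and a radius, and $tB=B(x,tr)$. The measure $\mu$ is Borel regular and satisfies $0<\mu(2B)\le D\mu(B)<\infty$ for a constant $D\ge2$. In particular $J\le D$ and $\mu(5B)\le D^3\mu(B)$. We write
\[
\fr{A}_B=\frac{\mu(A\cap B)}{\mu(B)},
\]
and abbreviate $\fr{\{f\le\lambda\}}_B$ to $\fr{f\le\lambda}_B$. We use two standard facts \cite[Chapter 1]{HEINONEN}. First, almost every point $x$ of a measurable set $A$ is a density point, that is, $\fr{A}_{B(x,r)}\to1$ as $r\to0$. Second, by the covering lemma, any family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover its union.

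For $1<p<\infty$, a function $w$ which is positive and finite a.e.\ belongs to $A_p$ if
\[
[w]_{A_p}=\sup_B\Big(\fint_Bw\,d\mu\Big)\Big(\fint_Bw^{-\frac1{p-1}}d\mu\Big)^{p-1}<\infty.
\]
The usual classes in $\R^n$ correspond to Lebesgue measure and the maximum norm, whose balls are cubes. The following known result is needed only for Theorem \ref{thm:range}.

\begin{proposition}[{\cite[Chapter I]{ST}, \cite[Proposition 2.2]{MUDARRA}}]\label{prop:open}
If $w\in A_p$, then $w^{1+\varepsilon}\in A_p$ for some $\varepsilon>0$.
\end{proposition}

We also need the theorem of John \cite{JOHN} and Str\"omberg \cite{STROMBERG} with a small parameter. It is well known in doubling spaces, and we include a proof to fix the constants. Functions denoted by $f$ are always measurable and finite a.e.

\begin{lemma}\label{lem:JS}
Let $\varepsilon_0=(4D^4)^{-1}$ and $\Lambda>0$. Suppose that for every ball $B$ there is $c_B\in\R$ with
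\begin{equation}\label{eq:tight}
\fr{|f-c_B|>\Lambda}_B\le\varepsilon_0.
\end{equation}
Then $|c_B-c_{tB}|\le2\Lambda$ for $1\le t\le4$, and, with $\gamma=\frac{\log2}{4\Lambda}$,
\begin{equation}\label{eq:JN}
\fr{|f-c_B|\ge\lambda}_B\le2e^{-\gamma\lambda}\qquad\text{for all balls $B$ and all }\lambda>0.
\end{equation}
Consequently, for each $1<p<\infty$ we have $e^{\theta f}\in A_p$ when $|\theta|$ is small enough.
\end{lemma}

\begin{proof}
Since $\varepsilon_0+D^2\varepsilon_0<1$, at some point of $B$ the value of $f$ is within $\Lambda$ of both $c_B$ and $c_{tB}$. This gives the first assertion.

Let $F(\lambda)=\sup_B\fr{|f-c_B|>\lambda}_B$. Fix a ball $B$ of radius $r$ and put $A=2B\cap\{|f-c_{2B}|>\Lambda\}$. For $x\in B$ we have $\fr{A}_{B(x,r)}\le D^2\varepsilon_0<\frac12$. If $x\in A\cap B$ is a density point of $A$, let $B_x$ be the first of the balls $B(x,5^{-k}r)$, $k\ge1$, with $\fr{A}_{B_x}\ge\frac12$. Then $5B_x\subset2B$ and $\fr{A}_{5B_x}<\frac12$, which together with \eqref{eq:tight} yields $|c_{5B_x}-c_{2B}|\le2\Lambda$. Extract disjoint balls $B_i$ by the covering lemma. For $\lambda\ge0$, the set $B\cap\{|f-c_B|>\lambda+4\Lambda\}$ lies in $A\cap B$, and on its intersection with $5B_i$ we have $|f-c_{5B_i}|>\lambda$. Hence its measure is at most
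\[
F(\lambda)\sum_i\mu(5B_i)\le2D^3F(\lambda)\mu(A)\le2D^4\varepsilon_0F(\lambda)\mu(B).
\]
Thus $F(\lambda+4\Lambda)\le\frac12F(\lambda)$, and \eqref{eq:JN} follows. In particular, the averages $\fint_Be^{\theta(f-c_B)}d\mu$ are bounded uniformly in $B$ for each $|\theta|<\gamma$, which gives the last assertion.
\end{proof}

The examples will rely on an elementary estimate.

\begin{lemma}\label{lem:saw}
Let $I\subset\R$ be a bounded interval of positive length, $\varphi=\dist(\cdot,\Z)$ and $m=\sup_I\varphi$. Then $\fr{\varphi\le\varepsilon m}_I\le9\varepsilon$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon\le\frac12$. The set $\{\varphi\le\varepsilon m\}$ consists of intervals of length $2\varepsilon m\le\varepsilon$ centered at the integers, and at most $|I|+2$ of them meet $I$. If one does, then $m\le\varepsilon m+|I|$, so $m\le2|I|$. Their total length is therefore at most $\varepsilon|I|+4\varepsilon m\le9\varepsilon|I|$.
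\end{proof}

\section{Fractions of small and large pores}\label{sec3}

It is convenient to treat all the quantities of the introduction at once.

\begin{definition}
Let $\rho$ be measurable, positive and finite a.e.\ on a ball $B$. For $u,v\in(0,1)$, set
\[
S^\rho_B(u)=\min\{\lambda:\fr{\rho\le\lambda}_B\ge u\},\qquad L^\rho_B(v)=\max\{\lambda:\fr{\rho\ge\lambda}_B\ge v\}.
\]
\end{definition}

Both extrema are attained and lie in $(0,\infty)$. If $u+v\le1$, then $S_B^\rho(u)\le L_B^\rho(v)$, because $\fr{\rho\ge S_B^\rho(u)}_B\ge1-u$. The choice $\rho=d_E$ gives $S_B$ and $L_B$. The necessity of the pore conditions follows as in \cite[Theorem 4.1]{GV}.

\begin{proposition}\label{prop:nec}
If $\rho^\theta\in A_p$ for some $\theta\ne0$ and $1<p<\infty$, then $\sup_BL^\rho_B(v)/S^\rho_B(u)<\infty$ for all $u,v\in(0,1)$.
\end{proposition}

\begin{proof}
In the $A_p$ condition, restrict the integral of the positive power of $\rho$ to $\{\rho\ge L_B^\rho(v)\}$ and that of the negative power to $\{\rho\le S_B^\rho(u)\}$. This gives
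\[
\min\{u,v\}^p\big(L_B^\rho(v)/S_B^\rho(u)\big)^{|\theta|}\le[\rho^\theta]_{A_p}.\qedhere
\]
\end{proof}

The side of the dyadic pore containing $x$ need not be comparable to $d_E(x)$, but it is so outside a small set. The next lemma exploits this. A Euclidean comparison of the same kind is a key step in \cite{PU}.

\begin{lemma}\label{lem:compare}
Suppose that, for some $C_1,\eta>0$,
\begin{equation}\label{eq:gauge}
d_E\le C_1\rho\ \text{ a.e.\ on }B,\qquad\fr{d_E<\varepsilon\rho}_B\le C_1\varepsilon^\eta\ \text{ for }0<\varepsilon<1.
\end{equation}
Then for $0<t<t'<1$ there is $C=C(C_1,\eta,t'-t)$ such that
\[
S_B(t)\le CS^\rho_B(t),\quad L_B(t)\le CL_B^\rho(t),\quad S_B^\rho(t)\le CS_B(t'),\quad L_B^\rho(t')\le CL_B(t).
\]
In particular, for a family of pairs $(B,\rho)$ satisfying \eqref{eq:gauge} with fixed constants:
\begin{itemize}
\item[(i)] if $L_B^\rho(v)/S_B^\rho(u)$ is bounded, so is $L_B(v)/S_B(u')$ for each $u'\in(u,1)$;
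\item[(ii)] if $E$ is an $A_p$ set, then $L_B^\rho(v)/S_B^\rho(u)$ is bounded for all $u,v\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two inequalities follow from $d_E\le C_1\rho$. Choose $\varepsilon$ with $C_1\varepsilon^\eta\le t'-t$. Discarding the set $\{d_E<\varepsilon\rho\}$, we get $\fr{\rho\le\varepsilon^{-1}S_B(t')}_B\ge t$ and $\fr{d_E\ge\varepsilon L_B^\rho(t')}_B\ge t$, which prove the other two. Item (i) is now immediate, and (ii) follows from Proposition \ref{prop:nec} applied with the fractions $u$ and $v/2$.
\end{proof}

We apply the lemma in two situations.

\smallskip
\noindent\textbf{Dyadic pores in $\R^n$.} Cubes are half-open, of the form $Q(x,r)=x+[-r,r)^n$. If $Q$ meets $E$, its dyadic pores partition $Q\setminus E$. Let $\rho_Q(x)$ be the side of the pore $P$ containing $x$, so that $\mathcal S_Q=S_Q^{\rho_Q}$ and $\mathcal L_Q=L_Q^{\rho_Q}$. The parent of $P$ meets $E$, hence $d_E\le2\sqrt n\,\rho_Q$. Also $d_E\ge\dist(\cdot,\partial P)$ on $P$, hence $\fr{d_E<\varepsilon\rho_Q}_Q\le2n\varepsilon$. Thus \eqref{eq:gauge} holds.

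\smallskip
\noindent\textbf{Dyadic pores in $X$.} We use the cubes of Christ \cite{CHRIST} and Hyt\"onen--Kairema \cite{HK}, in the form given in \cite[Section 2]{MUDARRA}. There are constants $\delta\in(0,1)$ and $C,\eta>0$, and countable Borel partitions $\mathcal D^j$ of $X$, $j\in\Z$, each refining the previous one, such that every $P\in\mathcal D^j$ has diameter at most $C\delta^j$ and
\begin{equation}\label{eq:boundary}
\mu(\{x\in P:\dist(x,X\setminus P)\le\varepsilon\delta^j\})\le C\varepsilon^\eta\mu(P)\qquad\text{for }\varepsilon>0.
\end{equation}
Let $B$ have radius $r\in[\delta^k,\delta^{k-1})$ and let $2B\cap E\neq\emptyset$. For $x\in B\setminus E$ put $\rho_B(x)=\delta^j$, where $j\ge k$ is the least index for which the cube of $\mathcal D^j$ containing $x$ misses $E$. If $j=k$, then $d_E(x)\le3r\le3\delta^{j-1}$. If $j>k$, then $d_E(x)\le C\delta^{j-1}$. The cubes so selected are disjoint and lie in $(1+C)B$. Summing \eqref{eq:boundary} over them shows that $\rho_B$ satisfies \eqref{eq:gauge} with constants independent of $B$.

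\section{First characterization: $A_p$ sets in metric measure spaces}\label{sec4}

The results of this section apply to arbitrary functions, and we specialize to $f=\log d_E$ at the end.

\begin{definition}
Let $K>0$. A function $f$ is \emph{$(u,v,K)$-balanced} if there are no ball $B$ and number $\lambda$ for which both $\fr{f\le\lambda}_B\ge u$ and $\fr{f\ge\lambda+K}_B\ge v$.
\end{definition}

If $f$ is $(u,v,K)$-balanced, then $-f$ is $(v,u,K)$-balanced, and
\begin{equation}\label{eq:step}
\fr{f\le\lambda}_B\ge u\quad\Longrightarrow\quad\fr{f\le\lambda+K}_B>1-v.
\end{equation}
Observe also that $\log d_E$ is $(u,v,K)$-balanced for every positive $K>\log\Gamma(u,v)$.

Our first lemma is a stopping-time argument in the radius. Part (i) is a counterpart of the dyadic argument in \cite[Lemma 5.3]{GV}, with $J$ in place of $2^n$. Part (ii) uses the hypothesis twice, before and after the jump, and so reaches the endpoint $Ju+v=1$.

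\begin{lemma}\label{lem:stop}
Let $f$ be $(u,v,K)$-balanced, let $x$ be a density point of $A=\{f\le\lambda\}$, and suppose that $\fr{A}_{B(x,R)}<u$.
\begin{itemize}
\item[(i)] There is $r_x\in(0,R)$ such that $\fr{A}_{B(x,r_x)}\ge u$, while $\fr{A}_{B(x,r)}<u$ for $r_x<r\le R$. It satisfies $\fr{\lambda<f\le\lambda+K}_{B(x,r_x)}>1-v-Ju$.
\item[(ii)] If $Ju+v\le1$, then $\fr{\lambda<f\le\lambda+2K}_{B(x,r)}>1-u-v$ for some $r\in(0,R]$.
\end{itemize}
\end{lemma}

\begin{proof}
Since balls are open, $r\mapsto\fr{A}_{B(x,r)}$ is left-continuous, and it tends to $1$ as $r\to0$. Hence there is a largest $r_x\in(0,R]$ at which it is at least $u$, and $r_x<R$. Write $B=B(x,r_x)$ and $B'=\{y:d(x,y)\le r_x\}$. Letting $r$ decrease to $r_x$, we obtain
\[
\mu(A\cap B)\le\mu(A\cap B')\le u\mu(B')\le Ju\mu(B).
\]
On the other hand, $\fr{f\le\lambda+K}_B>1-v$ by \eqref{eq:step}. This proves (i).

If $Ju+v\le1$, then
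\[
\mu(B\cap\{f\le\lambda+K\})>(1-v)\mu(B)\ge Ju\mu(B)\ge u\mu(B').
\]
Since the first inequality is strict, $\fr{f\le\lambda+K}_{B(x,r)}>u$ for some $r\in(r_x,R]$. By \eqref{eq:step} again, $\fr{f\le\lambda+2K}_{B(x,r)}>1-v$, whereas $\fr{A}_{B(x,r)}<u$.
\end{proof}

To start this procedure at all points of a ball, we need balls with different centers that see almost the same fractions. In a general space one cannot move a ball continuously. The familiar pigeonhole choice of a thin annulus is an adequate substitute.

\begin{lemma}\label{lem:annulus}
For each $g\in(0,1)$ there is $M=M(D,g)$ with the following property. For every ball $B_0$ there is $R>0$ such that, for all $x,y\in B_0$ and all measurable sets $A$,
\[
B(x,R)\subset MB_0\qquad\text{and}\qquad\big|\fr{A}_{B(x,R)}-\fr{A}_{B(y,R)}\big|\le g.
\]
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B_0$ and choose an integer $N\geq1$ with $D^{1/N}\le1+g/2$. Since $\mu(4NB_0)\le D\mu(2NB_0)$, there is an integer $j\in[N,2N)$ such that $B^-=2jB_0$ and $B^+=(2j+2)B_0$ satisfy $\mu(B^+)\le(1+g/2)\mu(B^-)$. Put $R=(2j+1)r$ and $M=4N$. For $x\in B_0$ we have $B^-\subset B(x,R)\subset B^+\subset MB_0$, and therefore
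\[
\fr{A}_{B^-}-\frac g2\le\frac{\fr{A}_{B^-}}{1+g/2}\le\fr{A}_{B(x,R)}\le\fr{A}_{B^-}+\frac g2.\qedhere
\]
\end{proof}

The next theorem extends the description of BMO by two medians, due in $\R^n$ to Pasquariello and Uriarte-Tuero \cite[Theorem 1.2]{PU}.

\begin{theorem}\label{thm:BMO}
Assume \eqref{eq:adm} and let $f$ be $(u,v,K)$-balanced. Then $f$ satisfies the hypothesis of Lemma \ref{lem:JS} with $\Lambda=C(D,u,v)K$.
\end{theorem}

\begin{proof}
Let $g=1-u-v$. Fix a ball $B_0$ with center $x_0$, take $R$ and $M$ from Lemma \ref{lem:annulus}, and let $m$ be the least number with $\fr{f\le m}_{B(x_0,R)}\ge u$. We claim that
\begin{equation}\label{eq:start}
\fr{f\le m-2K}_{B(x,R)}<u\quad\text{and}\quad\fr{f\ge m+2K}_{B(x,R)}<v\qquad\text{for all }x\in B_0.
\end{equation}
If the first inequality failed, \eqref{eq:step} would give $\fr{f\le m-K}_{B(x,R)}>1-v$. Then $\fr{f\le m-K}_{B(x_0,R)}>1-v-g=u$, against the choice of $m$. If the second failed, we would have $\fr{f\le m+K}_{B(x,R)}<u$, and so $\fr{f\ge m+K}_{B(x_0,R)}>1-u-g=v$. As $f$ is balanced, this is incompatible with $\fr{f\le m}_{B(x_0,R)}\ge u$.

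Put $A_j=\{f\le m-2jK\}$ and fix $j\ge1$. By \eqref{eq:start} and Lemma \ref{lem:stop}(ii), almost every $x\in A_j\cap B_0$ is the center of a ball $B_x\subset MB_0$, of radius at most $R$, with $\fr{A_{j-1}\setminus A_j}_{B_x}>g$. The covering lemma gives
\[
\mu(A_j\cap B_0)\le D^3g^{-1}\mu\big((A_{j-1}\setminus A_j)\cap MB_0\big).
\]
The sets $A_j$ decrease and the layers $A_{j-1}\setminus A_j$ are disjoint. Summing over $1\le j\le N$, we find that $N\mu(A_N\cap B_0)\le D^3g^{-1}\mu(MB_0)$.

Since $u+Jv\le1$, the same argument applies to $-f$, starting from the second inequality in \eqref{eq:start}. Altogether,
\[
\fr{|f-m|\ge2NK}_{B_0}\le\frac{2D^3}{gN}\,\frac{\mu(MB_0)}{\mu(B_0)}.
\]
The right-hand side is at most $\varepsilon_0$ for some $N=N(D,g)$, and we take $c_{B_0}=m$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{thm:metric}]
Proposition \ref{prop:nec} shows that (II) implies (I). Conversely, if $2B\cap E=\emptyset$, then $\sup_Bd_E\le3\inf_Bd_E$. Hence (I) gives $\Gamma(u,v)\le\max\{C_0,3\}$, and $\log d_E$ is $(u,v,K)$-balanced for some $K$. Theorem \ref{thm:BMO} and Lemma \ref{lem:JS} yield (II).
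\end{proof}

\begin{corollary}\label{cor:dyadic}
Let $Ju+v<1$ and $u+Jv<1$. Then $E\subset X$ is an $A_p$ set if and only if there is $C_0$ such that its dyadic pores satisfy $L_B^{\rho_B}(v)\le C_0S_B^{\rho_B}(u)$ for every ball with $2B\cap E\neq\emptyset$.
\end{corollary}

\begin{proof}
Choose $u'>u$ such that $(u',v)$ satisfies \eqref{eq:adm}, and combine Lemma \ref{lem:compare} with the equivalence just proved.
\end{proof}

\begin{remark}
The same proof, with $J=1$, recovers the Euclidean characterizations by \eqref{eq:dyadic} in \cite{GV,PU}. Indeed, a cube $Q$ that misses $E$ while $2Q$ meets $E$ needs no testing, because \eqref{eq:gauge} holds with $\rho$ constant and equal to the side of $Q$.
\end{remark}

\section{Second characterization: cubes centered on the set}\label{sec5}

In this section $X=\R^n$, the measure is Lebesgue's and $d_E$ is the Euclidean distance to $E$. We denote by $\mathbf M$ the uncentered maximal operator over cubes, which satisfies $|\{\mathbf M\mathbf 1_H>t\}|\le3^n|H|/t$.

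The idea is to choose a neighborhood $A$ of $E$ that hardly grows when its width is multiplied by a large constant. The hypothesis then forces $A$ to fill clearly more than half of the cubes centered on a subset $F$ of $E$, and $F$ accounts for most of $A$. This is impossible at a point where a large ball touches $F$.

\begin{theorem}\label{thm:touch}
Let $\frac12<\tau<1$, $g>0$ and $T\ge2$. Suppose that for every cube $Q$ centered on $E$ and every $h>0$,
\begin{equation}\label{eq:growth}
\fr{d_E\le h}_Q=\tau\quad\Longrightarrow\quad\fr{h<d_E\le Th}_Q>g.
\end{equation}
Then $E$ is an $A_p$ set.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,\frac12)$ and then $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:choice}
\tfrac12+n^n\eta+(2/\eta)^n\delta<\tau.
\end{equation}
We show that, if $N=N(n,\tau,g)$ is a large enough integer, there are no cube $Q_0$ and $\lambda>0$ with
\begin{equation}\label{eq:split}
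\fr{d_E\le\lambda}_{Q_0}\ge\tfrac14\qquad\text{and}\qquad\fr{d_E\ge T^{2N}\lambda}_{Q_0}\ge\tfrac14.
\end{equation}
This means that $\log d_E$ is $(\frac14,\frac14,2N\log T)$-balanced with respect to all cubes. Theorem \ref{thm:BMO}, with $J=1$, and Lemma \ref{lem:JS} then finish the proof.

Suppose that \eqref{eq:split} holds. The hypothesis is invariant under translations and dilations, so we may assume that $Q_0$ has center $0$ and diameter $1$. Since $d_E$ is $1$-Lipschitz, $(T^{2N}-1)\lambda\le1$, and so $T^N\lambda\le1$.

\smallskip
\noindent\textbf{Step 1} (choice of the neighborhood). Let $U=\{z:|z|<4+\sqrt n\}$. The $N$ layers $\{T^j\lambda<d_E\le T^{j+1}\lambda\}$, $0\le j<N$, are disjoint. Hence for one of the values $h=T^j\lambda$ the set $G=U\cap\{h<d_E\le Th\}$ has $|G|\le|U|/N$. Note that $h\le1$ and $T^Nh\le T^{2N}\lambda$. Define
\begin{gather*}
A=\{d_E\le h\},\qquad F=\{x\in E:\fr{A}_{Q(x,r)}\ge\tau\text{ for all }0<r\le1\},\\
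H=\{z\in A:|z|<3,\ \dist(z,F)>h\},
\end{gather*}
where $\dist(z,\emptyset)=\infty$. The set $F$ is closed, because $\fr{A}_{Q(x,r)}$ is continuous in $(x,r)$.

\smallskip
\noindent\textbf{Step 2} ($H$ is small). Let $z\in H$ and pick $x\in E$ with $|z-x|\le h$. Then $x\notin F$ and $|x|<4$. For $r\le h/\sqrt n$ we have $Q(x,r)\subset A$. By continuity there is $r\in(h/\sqrt n,1]$ with $\fr{A}_{Q(x,r)}=\tau$. As $Q(x,r)\subset U$, \eqref{eq:growth} gives $\fr{G}_{Q(x,r)}>g$. Since $z\in Q(x,\sqrt n\,r)$, it follows that $\mathbf M\mathbf 1_G(z)>gn^{-n/2}$. Therefore
\[
|H|\le\frac{3^nn^{n/2}|U|}{gN}.
\]
We take $N$ so large that this bound implies $3^n|H|/\delta<|Q_0|/4$, and also so that $2^{1-N}\le n\eta^2$.

\smallskip
\noindent\textbf{Step 3} (the touching ball). Both $H$ and $\{\mathbf M\mathbf 1_H>\delta\}$ have measure less than $|Q_0|/4$. By the first inequality in \eqref{eq:split}, some point of $A\cap Q_0$ lies outside $H$, and hence within distance $h\le1$ of $F$. By the second, there is $y\in Q_0$ with
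\[
d_E(y)\ge T^Nh\qquad\text{and}\qquad\mathbf M\mathbf 1_H(y)\le\delta.
\]
Let $x\in F$ be a point of $F$ nearest to $y$ and let $R=|x-y|$, so that $T^Nh\le R\le2$. The points of $V=\{z:|z-y|<R-h\}$ satisfy $|z|<3$ and $\dist(z,F)>h$. Thus $A\cap V\subset H$.

Consider $Q=Q(x,\eta R)$ and the unit vector $e=(y-x)/R$. If $z\in Q$ and $(z-x)\cdot e>n\eta^2R$, then
\[
|z-y|^2=R^2-2R(z-x)\cdot e+|z-x|^2<R^2-n\eta^2R^2\le R^2-2Rh\le(R-h)^2,
\]
so $z\in V$. The half-space $(z-x)\cdot e<0$ contains half of $Q$. The slab $0\le(z-x)\cdot e\le n\eta^2R$ meets $Q$ in a set of measure at most $n\eta^2R(2\sqrt n\,\eta R)^{n-1}\le n^n\eta|Q|$. Hence $|Q\setminus V|\le(\frac12+n^n\eta)|Q|$.

Finally, $Q(x,2R)$ contains both $Q$ and $y$, so $|H\cap Q|\le\delta|Q(x,2R)|=(2/\eta)^n\delta|Q|$. By \eqref{eq:choice},
\[
|A\cap Q|\le|Q\setminus V|+|H\cap Q|<\tau|Q|.
\]
Since $\eta R\le1$, this contradicts $x\in F$.
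\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:centered}]
Lemma \ref{lem:compare}(ii) shows that (II) implies (I). Assume (I) and choose $\tau$ with $\max\{u,\frac12\}<\tau<1-v$. By Lemma \ref{lem:compare}(i) there is $T\ge2$ such that $L_Q(v)<TS_Q(\tau)$ for all cubes centered on $E$. If $\fr{d_E\le h}_Q=\tau$ for such a cube, then $L_Q(v)<Th$, and so $\fr{d_E\ge Th}_Q<v$. Thus \eqref{eq:growth} holds with $g=1-v-\tau$, and Theorem \ref{thm:touch} gives (II).

Now let $v\ge\frac12$ and $u\in(0,1)$, and take
\[
E=\{k\in\Z^n:k_1\le0\}.
\]
For $Q=Q(0,r)$ we have $S_Q(\frac12)\le\sqrt n$ and $L_Q(\frac14)\ge r/2$. By Proposition \ref{prop:nec}, $E$ is not an $A_p$ set.

To check (I), let $Q=Q(x,r)$ with $x\in E$ and put $m=\min\{1,r\}$. Each pore lies in one dyadic child of $Q$. The pores in the half $\{z_1<x_1\}$ have side less than $1$, since a half-open cube of side at least $1$ contains a lattice point. In the other half, the dyadic cube $x+[0,2^{-j}r)^n$ meets $E$, and for large $j$ it is also filled, up to a null set, by pores of side less than $1$. Hence the pores of side at least $1$ fill strictly less than half of $Q$, and $\mathcal L_Q(v)\le m$.

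On the other hand, $\rho_Q(z)\le\lambda$ implies $\dist(z_1,\Z)\le2\sqrt n\,\lambda$. Lemma \ref{lem:saw} gives $\fr{\rho_Q\le\lambda}_Q\le36\sqrt n\,\lambda/m$, so that $\mathcal S_Q(u)\ge um/(36\sqrt n)$. Thus (I) holds with $C_0=36\sqrt n/u$.
\end{proof}

\section{Further results: optimality of the fractions and the range of exponents}\label{sec6}

\subsection{Optimality of the fractions}

Here we prove the last assertion of Theorem \ref{thm:metric}. If $u+v\ge1$, take $X=\R$ and $E=\{0,-1,-2,\dots\}$, which we have just seen not to be an $A_p$ set. If $S_B(u)<L_B(v)$ for an interval $B$, then $B\cap\{S_B(u)<d_E<L_B(v)\}$ would be a non-empty open set of measure at most $(1-u-v)|B|\le0$. Hence (I) holds with $C_0=1$.

In the remaining case, $u+v<1$ and $J\max\{u,v\}+\min\{u,v\}>1$. Then $J>1$, and we can choose $b\in(0,1)$ with
\begin{equation}\label{eq:b}
1-b<\min\{u,v\},\qquad b/J<\max\{u,v\}.
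\end{equation}
We shall add to the real line a sequence of segments whose share of a ball never lies strictly between $b/J$ and $b$.

Fix integers $M\ge J/b$ and $k_0\ge1$ with $(J-1)2^{k_0}\ge1$. Let $t_1=(1-b)/2$ and $t_2=(J-b)/2$. For $k\ge k_0$ put $\ell_k=2^k$, $p_k=14M\ell_k$, and
\[
I_k=\{k\}\times[M\ell_k,(M+b)\ell_k],\qquad\psi_k(t)=t-\big|[0,t]\cap[t_1\ell_k,t_2\ell_k]\big|\quad(t\ge0).
\]
Let $W=\bigcup_kI_k$, let $X$ be the disjoint union of $\R$ and $W$, and let $\mu$ be length on each piece. To each $z\in X$ we attach a function $\varphi_z$ on $\R$ by
\[
\varphi_z(x)=|x-z|\ \text{ if }z\in\R,\qquad\varphi_z(x)=y+\psi_k(|x-p_k|)\ \text{ if }z=(k,y),
\]
and we set $d(z,z')=\sup_\R|\varphi_z-\varphi_{z'}|<\infty$.

For $z=(k,y)$, the function $\varphi_z$ is $1$-Lipschitz and $\varphi_z(x)\ge|x-p_k|$. Hence $|\varphi_z(x)-\varphi_z(x')|\le|x-x'|\le\varphi_z(x)+\varphi_z(x')$, which shows that
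\[
d(z,x)=y+\psi_k(|x-p_k|)\qquad\text{for }x\in\R.
\]
On $\R$ and on each $I_k$, $d$ is the usual distance. If $k\ne l$ and $j=\max\{k,l\}$, the triangle inequality gives
\begin{equation}\label{eq:far}
d((k,y),(l,y'))\ge|p_k-p_l|-y-y'\ge7M\ell_j-4M\ell_j\ge y+M\ell_j.
\end{equation}
Thus $d$ is a metric. It is complete, since bounded sets meet only finitely many $I_k$.

\begin{lemma}\label{lem:space}
The space $X$ is Ahlfors $1$-regular and its jump constant is $J$. Every ball $B$ is of one of the following types.
\begin{itemize}
\item[(a)] $\fr{W}_B\le b/J$, and the interval $B\cap\R$ has length at least $1$ if $B$ meets $W$.
\item[(b)] $B$ meets exactly one segment $I_k$, and $\fr{I_k}_B\ge b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B=B(z,r)$. If $B$ misses $W$, it is of type (a). Suppose next that $B$ meets a segment not containing $z$, and let $j$ be the largest index with $B\cap I_j\ne\emptyset$. If $z\in\R$, then $r>M\ell_j$. If $z=(k,y)$, then $r-y>M\ell_j$ by \eqref{eq:far}. In both cases $|B\cap\R|\ge2M\ell_j$, so that
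\begin{equation}\label{eq:light}
\mu(B\cap W)\le2\ell_j\le|B\cap\R|/M,
\end{equation}
and $B$ is of type (a).

Finally, let $z=(k,y)$ and let $B$ meet no other segment. If $r\le y$, then $B\subset I_k$. If $y<r\le y+t_1\ell_k$, then $B\supset I_k$ and $|B\cap\R|\le(1-b)\ell_k$. These balls are of type (b). If $r>y+t_1\ell_k$, then $|B\cap\R|\ge(J-b)\ell_k\ge1$, and $B$ is of type (a).

In all cases $|B\cap\R|\le2r$ and $\mu(B\cap W)\le2r$. For the lower bound, $|B\cap\R|\ge r$ unless $z=(k,y)$ and $r<2y\le4M\ell_k$. In that case $\mu(B\cap I_k)\ge\min\{r,b\ell_k\}\ge br/(4M)$. Hence $br/(4M)\le\mu(B)\le4r$.

It remains to examine spheres. For $k\ne l$, the distance $d((k,y),(l,y'))$ has the form $\max\{y-y'+c,\,y'-y+c'\}$, where $c$ and $c'$ depend only on $k$ and $l$. It follows that every sphere meets each segment in at most two points. It also meets $\R$ in at most two points, unless it has center $(k,y)$ and radius $y+t_1\ell_k$. Such a sphere has measure $2(t_2-t_1)\ell_k=(J-1)\ell_k$. The corresponding open ball contains $I_k$, meets $\R$ in an interval of length $(1-b)\ell_k$, and by \eqref{eq:light} meets no other segment. Its measure is thus $\ell_k$, and the jump constant equals $J$.
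\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:metric}]
Given a ball $B$, let $P=B\cap\R$ if it is of type (a) and $P=B\cap I_k$ if it is of type (b). For the sets $E$ below, put $m=\sup_Pd_E$. We find $\varepsilon>0$, independent of $B$, such that
\begin{equation}\label{eq:goal}
\fr{d_E>m}_B<v\qquad\text{and}\qquad\fr{d_E\le\varepsilon m}_B<u.
\end{equation}
This gives $L_B(v)\le m\le\varepsilon^{-1}S_B(u)$, which is (I).

\smallskip
\noindent\textbf{Case I} ($v\ge u$). Let $E=\Z\subset\R$. Then $d_E\le\frac12$ on $\R$, and $d_E(k,y)=y\in[M\ell_k,2M\ell_k]$. Take $\varepsilon<u/9$. For a ball of type (a), $\fr{d_E>m}_B\le b/J<v$ by \eqref{eq:b}. The set $B\cap\{d_E\le\varepsilon m\}$ lies in $P$, so its share of $B$ is at most $9\varepsilon<u$ by Lemma \ref{lem:saw}. For a ball of type (b), $d_E\le m$ on $B$ and $d_E\ge m/2$ on $P$, so $\fr{d_E\le\varepsilon m}_B\le1-b<u$.

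\smallskip
\noindent\textbf{Case II} ($u>v$). Divide each $I_k$ into equal intervals of length at most $1/k$, and let $E$ consist of all their endpoints together with $\Z$. Then $d_E=\dist(\cdot,\Z)$ on $\R$, while on $I_k$ it is the distance to an arithmetic progression and is at most $1/(2k)$. After rescaling, Lemma \ref{lem:saw} applies to $P$ for both types of balls. By \eqref{eq:b},
\[
\fr{d_E\le\varepsilon m}_B\le\max\{b/J,1-b\}+9\varepsilon<u
\]
for small $\varepsilon$. For type (b) we have $\fr{d_E>m}_B\le1-b<v$. For type (a), either $B=P$ or $m=\frac12$, so $d_E\le m$ on $B$. This proves \eqref{eq:goal}.

\smallskip
To see that (II) fails, consider a ball $B_k$ made of $I_k$ and an interval of length $(1-b)\ell_k$ in $\R$, as at the end of the proof of Lemma \ref{lem:space}. Let $t=\min\{b,(1-b)/4\}$. For large $k$, we have $\frac14\le d_E\le\frac12$ on at least a fraction $t$ of $B_k$. On $I_k$, which also fills at least a fraction $t$, we have $d_E\ge M\ell_k$ in Case I and $d_E\le1/k$ in Case II. Hence $L_{B_k}(t)/S_{B_k}(t)\to\infty$, and by Proposition \ref{prop:nec} the set $E$ is not an $A_p$ set.
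\end{proof}

\subsection{The range of exponents}

We return to a general space $X$. Let $E$ be an $A_p$ set and $f=\log d_E$. By Proposition \ref{prop:nec} and Theorem \ref{thm:BMO}, we can fix numbers $c_B$, $\Lambda$ and $\gamma$ as in Lemma \ref{lem:JS}. By Jensen's inequality and \eqref{eq:JN}, the set
\[
\mathcal I=\Big\{\theta\in\R:\sup_B\fint_Be^{\theta(f-c_B)}d\mu<\infty\Big\}
\]
is an interval with $0$ in its interior. Denote its endpoints by $-\alpha_0$ and $\beta_0$. We first prove \eqref{eq:explicit} for these numbers, and then identify them with $\alpha$ and $\beta$.

\begin{lemma}\label{lem:rate}
The inequalities \eqref{eq:explicit} hold with $\alpha_0$ and $\beta_0$ in place of $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
We prove the first one. The second follows by the same argument applied to $-f$. Let $\kappa=(1-v-Ju)/(D^3u)>0$ and $K>\log\Gamma(u,v)$, so that $f$ is $(u,v,K)$-balanced. Fix $B=B(x_0,r)$ and put $A_j=\{f\le c_{3B}-jK\}$.

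We begin by showing that the stopping radii for $A_j$ are small. Let $q=\log_2D$ and
\[
\delta_j=5(4D/u)^{1/q}e^{-\gamma jK/q},
\]
and choose $j_0\ge0$, independent of $B$, with $\sum_{j>j_0}\delta_j\le\frac15$. If $j>j_0$, $x\in2B$ and $\delta_jr\le t\le r$, then $B(x,t)\subset3B\subset B(x,5r)$. By doubling and \eqref{eq:JN},
\[
\fr{A_j}_{B(x,t)}\le D(5/\delta_j)^q\fr{A_j}_{3B}\le2D(5/\delta_j)^qe^{-\gamma jK}=\frac u2.
\]
We may therefore apply Lemma \ref{lem:stop}(i) with $R=r$. For almost every $x\in A_j\cap2B$ it gives a ball $B_x$ centered at $x$, of radius less than $\delta_jr\le r/5$, such that
\[
\fr{A_j}_{5B_x}<u\qquad\text{and}\qquad\fr{A_{j-1}\setminus A_j}_{B_x}>1-v-Ju.
\]

Let $1\le\sigma\le2$, and apply the covering lemma to the balls $B_x$ with $x\in A_j\cap\sigma B$. We obtain
\[
\mu(A_j\cap\sigma B)\le uD^3\sum_i\mu(B_i)\le\kappa^{-1}\mu\big((A_{j-1}\setminus A_j)\cap(\sigma+\delta_j)B\big),
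\]
and so
\[
(1+\kappa)\,\mu(A_j\cap\sigma B)\le\mu\big(A_{j-1}\cap(\sigma+\delta_j)B\big).
\]
Iterating from $\sigma=1$ down to the index $j_0$ gives $\mu(A_j\cap B)\le(1+\kappa)^{j_0-j}\mu(2B)$. As $|c_B-c_{3B}|\le2\Lambda$, it follows that $-\theta\in\mathcal I$ whenever $0<\theta<\log(1+\kappa)/K$. Now let $K$ decrease to $\log\Gamma(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $0<\theta<\alpha_0$. For every ball $B$ and $u\in(0,\frac12)$,
\[
u\,S_B(u)^{-\theta}e^{\theta c_B}\le\fint_Be^{-\theta(f-c_B)}d\mu\le C,
\]
while $L_B(\frac12)\le e^{c_B+\Lambda}$ by \eqref{eq:tight}. Hence $\Gamma(u,\frac12)\le e^\Lambda(C/u)^{1/\theta}$. Letting $u\to0^+$ and then $\theta\to\alpha_0$, we get
\[
\liminf_{u\to0^+}\frac{\log(1/u)}{\log\Gamma(u,\frac12)}\ge\alpha_0.
\]
For $v=\frac12$, the numerator of the first bound in \eqref{eq:explicit} is $\log(1/u)+O(1)$ as $u\to0^+$. So Lemma \ref{lem:rate} shows that the corresponding upper limit is at most $\alpha_0$. Thus the limit $\alpha$ exists and equals $\alpha_0$. Symmetrically $\beta=\beta_0$, and \eqref{eq:explicit} is proved.

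By \eqref{eq:tight}, $\fint_Be^{\theta(f-c_B)}d\mu\ge\frac12e^{-|\theta|\Lambda}$ for all $\theta$ and $B$. Consequently, $d_E^\theta\in A_p$ if and only if both $\theta$ and $-\theta/(p-1)$ belong to $\mathcal I$. By Proposition \ref{prop:open}, they then belong to the interior $(-\alpha,\beta)$ of $\mathcal I$. This is \eqref{eq:range}.
\end{proof}

\begin{remark}
For $J=1$, the form of the first bound in \eqref{eq:explicit} is optimal apart from the factor $D^{-3}$. Take $E=\{0\}\subset\R$, for which $\alpha=1$. On an interval $B$, the function $t\mapsto S_B(t)=L_B(1-t)$ is non-negative and piecewise linear, with slopes between $|B|/2$ and $|B|$. Hence $\Gamma(u,v)\le1+2(1-u-v)/u$ whenever $u+v<1$, and for no such pair can $D^{-3}$ be replaced by a number larger than $2$.
\end{remark}

\end{document}
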